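\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\times}
\newcommand{\bd}{\partial}
\newcommand{\Gb}{\overline{\Gamma}}
\DeclareMathOperator{\gv}{gv}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal Foliations With Monotone Wobble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Godbillon--Vey number of a foliated $3$-manifold is the integral of a form $\omega\wedge d\omega$ that depends on choices. Calegari asked whether, for a minimal foliation with nonzero Godbillon--Vey number, the choices can be made so that this form does not change sign. We prove that they can if the foliation is smooth, some leaf has a handle with trivial holonomy, and the holonomy pseudogroup is nondiscrete. The answer is therefore yes for a dense set of the smooth minimal foliations having such a handle. It is also yes for every smooth minimal foliation after summing with one fixed foliation along a transversal. The form can be nowhere zero only in the homogeneous examples. The question in its full generality is not settled.
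\end{abstract}

\maketitle

\section{Introduction}

C.~Godbillon and J.~Vey~\cite{gv} attach to a codimension one foliation, defined by a $1$-form $\alpha$ with $d\alpha=\omega\wedge\alpha$, the cohomology class of $\omega\wedge d\omega$. In Roussarie's example, the weak stable foliation of the geodesic flow of a hyperbolic surface, this is a volume form. W.~Thurston~\cite{th} describes the form as measuring the ``helical wobble'' of the leaves, and B.~Reinhart and J.~Wood~\cite{rw} make the description precise. In general the form depends on $\alpha$ and $\omega$ and takes both signs. By work of G.~Duminy (see~\cite{hh}), its integral over a saturated set does not depend on the choices, so saturated sets with integrals of opposite signs force a change of sign. A minimal foliation has no proper open saturated sets. D.~Calegari~\cite[Question~13.1]{cal} asks whether a minimal taut $C^2$ foliation of an atoroidal $3$-manifold, with nonzero Godbillon--Vey number, always has \emph{monotone wobble}, meaning that $\omega\wedge d\omega$ can be made everywhere nonnegative or everywhere nonpositive. We know of no earlier result on this question.

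In this paper, we give a positive answer for smooth foliations under two further hypotheses, one on the topology of the leaves and one on the holonomy. Atoroidality plays no part. The proof reads $\omega\wedge d\omega$ as the Jacobian of a map from the leaves to the plane, and cancels the negative sheets of this map against positive ones through the handles of the leaves. It applies even when the foliation is assembled from pieces that wobble in opposite senses.

\begin{example}
Take Roussarie's foliations over two surfaces of different genera, oriented so that their Godbillon--Vey forms have opposite signs, and sum them along closed transversals (Section~\ref{sums}). The result is minimal, and each leaf runs through both pieces. After one further sum, with a foliation defined by a closed $1$-form, Corollary~\ref{stable} provides a Godbillon--Vey form of one sign on the whole manifold.
\end{example}

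\section{Conventions, hypotheses, and statements}

Throughout, $M$ is a closed, connected, oriented $3$-manifold and $\FF$ is a transversely oriented $C^\infty$ foliation of codimension one. A \emph{Godbillon--Vey pair} is a pair of smooth $1$-forms $(\alpha,\omega)$ such that $\alpha$ defines $\FF$ with its transverse orientation and $d\alpha=\omega\wedge\alpha$. The number $\gv(\FF)=\int_M\omega\wedge d\omega$ is independent of the pair, and changes sign with the orientation of $M$. The foliation is \emph{minimal} if all leaves are dense.

\subsection{The hypothesis on the leaves}

A \emph{flow box} is an orientation preserving embedding of $S\x I$ in $M$, where $S$ is a compact, connected, oriented surface and $I$ is a compact interval, such that each \emph{plaque} $S\x\{z\}$ lies in a leaf and $z$ increases in the positive transverse direction.

\begin{defn}
A \emph{handle} of $\FF$ is a flow box whose plaques are one-holed tori.
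\end{defn}

By the Reeb stability argument~\cite[Section~2.4]{cc}, a compact, connected subsurface of a leaf, all of whose loops have trivial germinal holonomy, is an interior plaque of a flow box. Thus $\FF$ has a handle as soon as some leaf without holonomy has positive genus.

\subsection{The hypothesis on the holonomy}

Let $\TT$ be a finite disjoint union of open transverse arcs meeting every leaf, each with a coordinate $z$. We enlarge $\TT$ when convenient, so that it includes the transverse intervals of the flow boxes under discussion. Let $\Gamma$ be the holonomy pseudogroup on $\TT$.

\begin{defn}
The holonomy is \emph{nondiscrete} if there is an open interval $V\subset\TT$ and a sequence of elements of $\Gamma$, defined on $V$ and without fixed points, that converges to the identity in the $C^\infty$ topology.
\end{defn}

\subsection{Sums along transversals}\label{sums}

Given two foliated manifolds, each with an embedded closed transversal, remove tubular neighborhoods foliated by disks. Glue the boundary tori by a diffeomorphism that takes meridians to meridians and is compatible with the orientations and the transverse orientations. We call the result a \emph{sum} of the two foliations.

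Let $\Sigma$ be the closed surface of genus two. Fix a closed $1$-form $\beta$, supported in the interior of a one-holed torus in $\Sigma$, whose two periods there are rationally independent. Let $\GG$ be the foliation of $\Sigma\x S^1$ defined by $d\vartheta-\beta$. In sums with $\GG$, we use a transversal $\{q\}\x S^1$ with $q$ outside that one-holed torus.

\subsection{The main results}

\begin{theorem}\label{main}
Suppose that $\FF$ is minimal, has a handle, and has nondiscrete holonomy. If $\gv(\FF)>0$, there is a Godbillon--Vey pair with $\omega\wedge d\omega\ge0$ everywhere.
\end{theorem}

The hypothesis on the holonomy can be met by a small perturbation, and both hypotheses can be met by a sum.

\begin{cor}\label{dense}
A minimal foliation with a handle and with nonzero Godbillon--Vey number is a $C^\infty$ limit of minimal foliations with monotone wobble.
\end{cor}

\begin{cor}\label{stable}
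If $\FF$ is minimal and $\gv(\FF)\ne0$, every sum of $\FF$ with $\GG$ is minimal, has Godbillon--Vey number $\gv(\FF)$, and has monotone wobble.
\end{cor}

The inequality in Theorem~\ref{main} cannot be made strict.

\begin{theorem}\label{strict}
A foliation has a Godbillon--Vey pair with $\omega\wedge d\omega$ nowhere zero if and only if it is diffeomorphic to the foliation of a compact quotient of $\widetilde{SL}(2,\R)$ by cosets of the affine subgroup. In particular, $\omega$ is never a contact form when $M$ is hyperbolic.
\end{theorem}

\begin{rem}
Theorem~\ref{strict} is a short deduction from a theorem of \'E.~Ghys~\cite{ghys}, and may be known to specialists. It shows that the contact case, singled out in~\cite[Question~13.2]{cal}, does not arise on hyperbolic manifolds.
\end{rem}

\begin{rem}
We do not settle Calegari's question in full. Our proof says nothing about foliations that have no handle, or whose holonomy fails to be nondiscrete, or that are only of class $C^2$. It uses the handle in an essential way.
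\end{rem}

\subsection{Plan of the proof}

Section~\ref{jac} restates the problem in terms of Jacobians and proves Theorem~\ref{strict}. The proof of Theorem~\ref{main} then has three parts. The first, in Section~\ref{closure}, is dynamical: the closure of $\Gamma$ acts transitively on $2$-jets. The second, in Sections~\ref{tiles} and~\ref{packing}, concentrates the form in small boxes and matches each negative box with a positive one. The third, in Section~\ref{cancel}, cancels the matched boxes. Cancelling oppositely oriented sheets is an old idea from the degree theory of H.~Hopf and H.~Kneser (see~\cite{ed} for maps of surfaces).

\section{The Godbillon--Vey form as a Jacobian}\label{jac}

The following description by $2$-jets is classical. In a foliated chart with transverse coordinate $z$, a Godbillon--Vey pair has the form
$$
\alpha=e^{u}dz,\qquad \omega=du+g\,dz,
$$
for unique smooth functions $u$ and $g$. Then
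\begin{equation}\label{form}
\omega\wedge d\omega=du\wedge dg\wedge dz .
\end{equation}
If $z$ is replaced by $h(z)$, the triple $(z,u,g)$ is replaced by
\begin{equation}\label{change}
\hat h(z,u,g)=\Bigl(h(z),\ u-\log h'(z),\ \frac{g+h''(z)/h'(z)}{h'(z)}\Bigr).
\end{equation}
Conversely, local functions $\sigma=(u,g)$ obeying this rule define a pair. We call such a system $\sigma$ a \emph{section}. By~\eqref{change}, $u$ and $g$ are sections of two separate affine line bundles over $M$, and the condition that one of them be constant on plaques is independent of the chart.

On each plaque, $\sigma$ is a map to $\R^2$. By~\eqref{form}, the sign of $\omega\wedge d\omega$ is the sign of the Jacobian determinant of this map, which we call the \emph{Jacobian} of $\sigma$. It vanishes wherever $u$ or $g$ is locally constant along the leaves.

Set $J=\TT\x\R^2$. The maps $\hat h$, $h\in\Gamma$, act on $J$ and preserve the volume $dz\,du\,dg$.

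\begin{proof}[Proof of Theorem~\ref{strict}]
The vector fields $\bd_u$ and $e^u\bd_g$ on $J$ are invariant under~\eqref{change}, preserve the volume, and satisfy $[\bd_u,e^u\bd_g]=e^u\bd_g$.If the Jacobian is nowhere zero, then $(z,\sigma)$ is a local diffeomorphism to $J$ in each chart. The two fields pull back to global fields on $M$ that span $T\FF$. They generate a locally free action of the orientation preserving affine group, which preserves the volume form $\pm\omega\wedge d\omega$.

Ghys~\cite{ghys} proves that a smooth, locally free, volume preserving action of this group on a closed $3$-manifold is smoothly conjugate to a homogeneous action, on a compact quotient of $\widetilde{SL}(2,\R)$ or of $\mathrm{Sol}$. In the second case the foliation is transversely affine, so $\gv(\FF)=0$, which is impossible here. The converse is Roussarie's computation~\cite{gv}.
\end{proof}

\section{The closure of the holonomy}\label{closure}

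In this section, $\FF$ is minimal with nondiscrete holonomy and $\gv(\FF)\neq0$. Let $\Gb$ be the set of orientation preserving embeddings of open subintervals of $\TT$ into $\TT$ which are, on each compact subinterval, $C^\infty$ limits of elements of $\Gamma$. This set is closed under restriction, composition and inversion, and under $C^\infty$ convergence to an embedding.

A $C^2$ foliation with nonzero Godbillon--Vey class has a leaf with nontrivial linear holonomy~\cite[Corollary~1.2]{hl}. That leaf is dense, so some $c\in\Gamma$ has a fixed point in $V$ with multiplier $\lambda\in(0,1)$. By Sternberg's theorem~\cite{st}, this point has a neighborhood in $V$ with a smooth coordinate $w\in(-1,1)$ in which $c(w)=\lambda w$.

\begin{lemma}\label{compress}
For each compact $K\subset\TT$ there is $r_0>0$ with the following property. Any interval in $K$ of length less than $r_0$ can be mapped, by an element of $\Gamma$, into any prescribed nonempty open subset of $\TT$.
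\end{lemma}

\begin{proof}
Each point of $K$ has a neighborhood that is mapped into $(-1,1)$ by an element of $\Gamma$. Let $r_0$ be a Lebesgue number of this cover. Some element of $\Gamma$ maps a neighborhood of $w=0$ into the prescribed set. Insert a high power of $c$ between the two maps.
\end{proof}

The production of flows in the closure of a nondiscrete pseudogroup, used in the next proof, is due to I.~Nakai~\cite{nak} and J.~Rebelo~\cite{reb} in the analytic case.

\begin{prop}\label{trans}
For each compact $K\subset J$, there are $r>0$ and maps $h_{x,y}\in\Gb$, $x,y\in K$, such that $\hat h_{x,y}(x)=y$. They are defined on the interval of radius $r$ about the $z$-coordinate of $x$, are uniformly bounded in $C^3$, and have derivatives uniformly bounded away from $0$.
\end{prop}

\begin{proof}
Let $\gamma_n\to\mathrm{id}$ be the sequence given by nondiscreteness, and set $t_n=\gamma_n(0)\ne0$ in the coordinate $w$. Given a small $\epsilon>0$, choose $k=k(n)\to\infty$ so that $\lambda\epsilon<\lambda^{-k}|t_n|\le\epsilon$. On $(-1/2,1/2)$, the maps
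$$
c^{-k}\gamma_nc^k(w)=\lambda^{-k}\gamma_n(\lambda^kw)
$$
have first derivative tending to $1$ and higher derivatives tending to $0$. A subsequence converges to a translation by $t$, where $\lambda\epsilon\le|t|\le\epsilon$. Composing and taking limits, we find an interval $U$ about $0$ such that $\Gb$ contains every translation between subintervals of $U$.

Let $\XX$ be the set of local vector fields $h_*\bd_w$, where $h\in\Gb$ has domain in $U$. Their local flows belong to $\Gb$. Let $W_z$ be the span of the $2$-jets at $z$ of the fields in $\XX$. These spaces are permuted by $\Gb$.

On $U$, write the $2$-jet of $\xi\bd_w$ as $(\xi,\xi',\xi'')$. Because of the translations, $W_z$ is there a fixed subspace $W\subseteq\R^3$. It contains $(1,0,0)$, and because of $c$ it is invariant under $\operatorname{diag}(\lambda,1,\lambda^{-1})$. Hence it is spanned by coordinate vectors.

Suppose that $(0,0,1)\notin W$, so that every field in $\XX$ satisfies $\xi''=0$ on $U$. Let $\gamma\in\Gamma$ map a subinterval of $U$ into $U$. The condition on $\gamma_*\bd_w$ says that $\gamma''/\gamma'$ is a constant $\kappa$. The condition on $\gamma^{-1}_*\bd_w$ says that $0=(1/\gamma')''=\kappa^2/\gamma'$. Thus $\gamma$ is affine. Since every leaf meets $U$, transporting $w$ by holonomy gives an atlas with affine transverse changes of coordinates. By~\eqref{change}, we can take $g=0$ in all these charts. Then $\gv(\FF)=0$, contrary to hypothesis.

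So $(0,0,1)\in W$. A field whose $\xi''$ is not identically zero also has $\xi'\ne0$ somewhere, and therefore $W=\R^3$. By minimality, $W_z$ has dimension $3$ for all $z\in\TT$.

Under~\eqref{change}, the flow of $\xi\bd_z$ lifts to the flow of
$$
\xi\,\bd_z-\xi'\,\bd_u+(\xi''-g\xi')\,\bd_g .
$$
Hence at each $x_0\in J$ there are three fields in $\XX$ whose lifts span the tangent space. Composing their flows for small times gives a compact family in $\Gb$, with a common domain, which carries $x_0$ to every point of a neighborhood of $x_0$. The orbits of $\Gb$ in $J$ are therefore open, and by minimality there is only one.

Cover $K$ by finitely many such neighborhoods, and join their base points by finitely many elements of $\Gb$. Take $h_{x,y}$ to be the inverse of a member of one family, followed by a joining element, followed by a member of another family. Compactness gives $r$ and the bounds.
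\end{proof}

\section{Tiles}\label{tiles}

Set $Q=[0,1]^2$, with coordinates $(s,t)$.

\begin{defn}
A flow box $Q\x I$ is a \emph{block} for $\sigma$ if on it
$$
\sigma=(u(s,z),\,g(t,z)),
$$
where $u$ is independent of $s$ near $s=0$ and $s=1$, and $g$ is independent of $t$ near $t=0$ and $t=1$. Its \emph{sides} are
$$
a(z)=u(1,z)-u(0,z),\qquad b(z)=g(1,z)-g(0,z).
$$
A block is a \emph{tile} if $\sigma$ is constant on the plaques near $\bd I$. A tile is \emph{positive} if $\bd_su\ge0$ and $\bd_tg\ge0$, and \emph{negative} if $\bd_su\ge0$ and $\bd_tg\le0$. Its \emph{image} is the subset of $J$ swept out by $(z,\sigma)$.
\end{defn}

The integral of $\omega\wedge d\omega$ over a block is $\int ab\,dz$. A positive or negative tile maps each plaque onto a rectangle, possibly degenerate. Fix a smooth function $\theta$ on $[0,1]$, equal to $0$ on $[0,1/4]$ and to $1$ on $[3/4,1]$, with $\theta'>0$ in between.

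\begin{lemma}[Trimming]\label{trim}
Let $Q\x I$ be a block, and let $I_1\subset\intr I_2\subset I_2\subset\intr I$ be compact intervals. Suppose that, over each component of $I\smallsetminus I_1$, one of $u,g$ is constant on plaques. Then $\sigma$ can be changed in the interior of the block, without changing its Jacobian, so that $Q'\x I_2$ is a tile. Here $Q'$ is a smaller square, and the tile contains the support of the Jacobian in the block. Monotonicity in $s$ and $t$ is preserved on $Q'\x I_2$, and the image does not grow.
\end{lemma}

\begin{proof}
Take $Q'=[\epsilon,1-\epsilon]^2$ with $\epsilon$ small, and let $\chi$ be a cutoff function on $Q$ equal to $1$ on $Q'$. Over a component where $g$ is constant on plaques, replace $u$ by
$$
u+\kappa(z)\chi(s,t)\bigl(u(0,z)-u\bigr).
$$
Here $0\le\kappa\le1$, with $\kappa=1$ near $\bd I_2$ and $\kappa=0$ near $I_1\cup\bd I$. The Jacobian over that component remains zero. The other case is symmetric.
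\end{proof}

\begin{lemma}[Subdivision]\label{sub}
Let the sides of a tile $Q\x I$ be written as $a=\sum_{i=1}^ma_i$ and $b=\sum_{j=1}^nb_j$, with smooth summands compactly supported in $\intr I$. Then $\sigma$ can be changed in the interior of the tile so that its Jacobian there is supported in $mn$ disjoint tiles $Q_{ij}\x I$. After rescaling $Q_{ij}$ to $Q$, the section on $Q_{ij}\x I$ is
\begin{equation}\label{std}
\Bigl(u(0,z)+\sum_{k<i}a_k(z)+a_i(z)\theta(s),\ \ g(0,z)+\sum_{l<j}b_l(z)+b_j(z)\theta(t)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Choose $m$ disjoint, successive intervals in $(0,1)$. Let $\tilde u(s,z)$ start from $u(0,z)$, climb by $a_i(z)$ across the $i$th interval following $\theta$, and be independent of $s$ elsewhere. Define $\tilde g(t,z)$ likewise. For some $\epsilon>0$, all of $u,\tilde u,g,\tilde g$ are locally independent of their first variable outside $[3\epsilon,1-3\epsilon]$, and there $\tilde u=u$ and $\tilde g=g$. Let $\kappa=1$ on $[2\epsilon,1-2\epsilon]$ and $\kappa=0$ outside $[\epsilon,1-\epsilon]$. Replace $\sigma$ by
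$$
\bigl(u+\kappa(t)(\tilde u-u),\ g+\kappa(s)(\tilde g-g)\bigr).
$$
Where $\kappa(t)\ne1$, the second function is locally constant on plaques. Where $\kappa(s)\ne1$, the first one is. Elsewhere the new section is $(\tilde u,\tilde g)$.
\end{proof}

\begin{prop}\label{normal}
If $\FF$ has a handle, there are a handle $H$ and a section $\sigma$ such that
\begin{enumerate}
\item $\sigma$ is constant on each plaque of $H$;
\item the Jacobian of $\sigma$ is supported in finitely many disjoint tiles of the form~\eqref{std}, each positive or negative, and all disjoint from $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be a transverse vector field, tangent to the interval fibers of a given handle, and let $H$ be a smaller handle in its interior. Choose two finite families of flow boxes $S_i\x I_i$, with interval fibers tangent to $Z$, such that the interiors of each family cover $M$. In each family, one box is a handle containing $H$ in its interior. The others are small, have disks as plaques, and miss $H$.

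Call $\bd S_i\x I_i$ a \emph{wall}. We take the walls of the two handles to be disjoint. Locally, the walls project along $Z$ to curves in a plaque. So, after perturbing the curves $\bd S_i$, we can assume that the walls of both families meet transversally, in finitely many segments of $Z$-orbits, and that no three walls have a common point. This remains true if the intervals $I_i$ are slightly lengthened.

On $S_i\x I_i$, set $\chi_i=\eta_i\rho_i$. Here $\rho_i(z)$ is positive on $\intr I_i$ and flat at its ends. The function $\eta_i$ on $S_i$ is $1$ outside a thin collar of $\bd S_i$, is $0$ near $\bd S_i$, and depends only on the collar parameter. If the collars are thin enough, each family of functions $\chi_i$ has a positive sum. Let $u_i$ and $g_i$ be the local sections that vanish in the transverse coordinate of the $i$th box. Define $u$ as the affine combination $\sum\chi_iu_i/\sum\chi_i$ over the first family, and $g$ as $\sum\chi_ig_i/\sum\chi_i$ over the second. Property (1) is clear.

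Along the leaves, $u$ varies only in the thickened walls of the first family, and $g$ only in those of the second. So the Jacobian is supported near the segments where a wall of the first family crosses a wall of the second. For thin collars, these segments have disjoint neighborhoods $Q\x I$ which meet no other thickened wall, and in which $s$ and $t$ are the two collar parameters. Each is a block. We take $I$ slightly longer than the segment. Beyond each end of the segment one of the two walls has ended, so that $u$ or $g$ is constant on plaques. Lemma~\ref{trim} turns these blocks into tiles.

Finally, write each side of each tile as the sum of a nonnegative and a nonpositive function of compact support, and apply Lemma~\ref{sub}. Each resulting tile is positive or negative, after rotating $Q$ through the angle $\pi$ if necessary.
\end{proof}

\section{Matching negative tiles with positive ones}\label{packing}

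From here on, $\FF$ satisfies the hypotheses of Theorem~\ref{main}. We start with the section given by Proposition~\ref{normal}.

Regard the intervals of different positive tiles as lying in different components of $\TT$. The interiors of their images form a bounded open set $P\subset J$. By~\eqref{std}, $(z,\sigma)$ is a diffeomorphism onto $P$ from the open set where the Jacobian is positive. Let $v_+$ be the volume of $P$, and let $v_-$ be the sum of the integrals $\int|ab|\,dz$ over the negative tiles. Then
$$
v_+-v_-=\gv(\FF)>0 .
$$

\begin{prop}\label{pack}
By subdivision and trimming, the negative tiles can be replaced by finitely many negative tiles $\tau_k$, over arbitrarily short intervals, with the following property. There are coordinate boxes $C_k\subset J$, each containing the image of $\tau_k$ in its interior, and elements $\gamma_k\in\Gamma$, such that the sets $\hat\gamma_k(C_k)$ are pairwise disjoint subsets of $P$.
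\end{prop}

\begin{proof}
Fix $\eta>0$ so small that
\begin{equation}\label{slack}
(1+\eta)^2(1+3\eta)(v_-+\eta)<v_+-\eta .
\end{equation}
For a small $\ell>0$, to be fixed below, set
$$
R(u,g)=[u,u+\ell]\x[g,g+\ell e^{u}] .
$$
Let $R_\eta(u,g)$ be the concentric rectangle whose sides are $1+\eta$ times as long. By~\eqref{change}, if $\hat h(z,u,g)=(\tilde z,\tilde u,\tilde g)$, then $\hat h$ carries $\{z\}\x R_\eta(u,g)$ onto $\{\tilde z\}\x R_\eta(\tilde u,\tilde g)$, and $h'(z)=e^{u-\tilde u}$.

\smallskip
\emph{Step 1. Cutting the rectangles.}
Let $\phi\ge0$ be smooth and supported in $[-1,1]$, with $\sum_{k\in\Z}\phi(x-k)=1$. For smooth functions $f\ge0$ and $L>0$ of $z$, set
$$
f_k=\int_0^{f}\phi(x/L-k)\,dx,\qquad k\ge0 .
$$
Then $f=\sum_kf_k$ and $0\le f_k\le L$. Moreover, $f_k=0$ where $f\le(k-1)L$, and wherever $f=0$.

Subdivide a negative tile by splitting $a$ in this way, with $L=\ell$. Let $u_i(z)$ be the least value of $u$ on the plaque at level $z$ of the $i$th new tile. Subdivide that tile by splitting $-b$, with $L=\ell e^{u_i(z)}$. We get negative tiles $\tau_{ij}$, and $\sigma$ maps the plaque of $\tau_{ij}$ at level $z$ into a rectangle $R(u_i(z),g_{ij}(z))$, with $g_{ij}$ smooth. The Jacobian on $\tau_{ij}$ vanishes outside the compact set of levels
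$$
Y_{ij}=\{z\in I\mid a(z)\ge(i-1)\ell,\ |b(z)|\ge(j-1)\ell e^{u_i(z)}\}.
$$
For fixed $z$, the sum of $\ell^2e^{u_i(z)}$ over the pairs $(i,j)$ with $z\in Y_{ij}$ is at most $(a+2\ell)(|b|+C\ell)$, where $C$ does not depend on $\ell$. Summing also over all the original negative tiles, we obtain, for small $\ell$,
\begin{equation}\label{demand}
\ell^2\sum\int_{Y_{ij}}e^{u_i(z)}\,dz<v_-+\eta .
\end{equation}

\smallskip
\emph{Step 2. Columns in $P$.}
The rectangles $R_\eta(u,g)$ with $u\in(1+\eta)\ell\,\Z$ and $g\in(1+\eta)\ell e^u\Z$ tile the plane. A \emph{column} is a subset $I'\x R_\eta(u,g)$ of $P$, where $I'$ is a compact interval and $R_\eta(u,g)$ is one of these rectangles. Its \emph{capacity} is $e^u|I'|$, so that its volume is $(1+\eta)^2\ell^2$ times its capacity.

Since $P$ is open, for small $\ell$ there are finitely many columns with disjoint interiors and with total volume greater than $v_+-\eta$. Fix $\ell$ so that this and~\eqref{demand} both hold, and fix the columns.

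\smallskip
\emph{Step 3. Slicing.}
For small $\delta>0$, let $\{\chi_m\}$ be a partition of unity in $z$, with $\chi_m$ supported in the interior of the interval $I_m$ of length $(1+\eta)\delta$ centered at $m\delta$. Subdivide $\tau_{ij}$ by writing its second side as the sum of its products with the $\chi_m$. Discard the new tiles on which the Jacobian vanishes, and trim the others to the intervals $I_m$. These are the tiles $\tau_k$. Each has $I_m\cap Y_{ij}\neq\emptyset$.

To such a tile we attach the point $x=(m\delta,u_i(m\delta),g_{ij}(m\delta))$ and the \emph{weight} $\delta e^{u_i(m\delta)}$. Let $I_m^+$ be the interval of length $(1+2\eta)\delta$ centered at $m\delta$. For small $\delta$, the image of $\tau_k$ lies in the interior of
$$
C_k=I_m^+\x R_{\eta/2}\bigl(u_i(m\delta),g_{ij}(m\delta)\bigr).
$$
The sets $Y_{ij}$ are compact, so~\eqref{demand} shows that the total weight is less than $(v_-+\eta)/\ell^2$ when $\delta$ is small.

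\smallskip
\emph{Step 4. Filling the columns.}
Let $I'\x R_\eta(u',g')$ be a column, and let $y=(z',u',g')$ with $z'\in I'$. The points $x$ and $y$ range over a compact set that does not depend on $\delta$, so Proposition~\ref{trans} provides $h=h_{x,y}$ with uniform bounds.

For small $\delta$, it follows that $\hat h(C_k)$ lies in the interior of $I''\x R_\eta(u',g')$. Here $I''$ is the interval centered at $z'$ for which $e^{u'}|I''|$ is $1+3\eta$ times the weight of $\tau_k$. We can therefore fill the columns one after another, using consecutive intervals $I''$. The capacity left over in a filled column is $O(\delta)$. By~\eqref{slack}, the total capacity exceeds $1+3\eta$ times the total weight by an amount bounded below independently of $\delta$. So, for small $\delta$, all the $C_k$ find a place.

The compact sets $\hat h(C_k)$ lie in disjoint open subsets of $P$. This persists when each $h$ is replaced by a sufficiently $C^2$-close element $\gamma_k\in\Gamma$.
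\end{proof}

\begin{defn}
Let $\tau=Q\x I$ be a negative tile. A \emph{mirror} of $\tau$ is a flow box $\tau^*=Q\x I$, whose transverse coordinate corresponds to that of $\tau$ under an element of $\Gamma$, such that
$$
\sigma|_{\tau^*}(s,t,z)=\sigma|_{\tau}(s,1-t,z).
$$
\end{defn}

\begin{lemma}\label{mirror}
The section can be changed inside the positive tiles, keeping its Jacobian nonnegative there, so that the tiles $\tau_k$ have pairwise disjoint mirrors $\tau_k^*$ in the positive tiles.
\end{lemma}

\begin{proof}
Write $C_k=I^+\x A\x B$. The preimage of $\hat\gamma_k(C_k)\subset P$ under $(z,\sigma)$ is a flow box, and these boxes are disjoint for different $k$. Transporting the transverse coordinate by $\gamma_k$, we identify this box with $A\x B\x I^+$ in such a way that $\sigma(s,t,z)=(s,t)$.

Choose compact intervals $A'\subset\intr A$ and $B'\subset\intr B$ such that the values of $\sigma$ on $\tau_k$ lie in the interior of $A'\x B'$. Identify $Q$ affinely with $A'\x B'$, preserving the direction of each axis. The functions $u(s,z)$ and $g(1-t,z)$ of $\tau_k$ are nondecreasing in $s$ and $t$. Extend them, by convex interpolation, to smooth functions $U\colon A\x I^+\to A$ and $G\colon B\x I^+\to B$. We can take these nondecreasing in the first variable, and equal to that variable near the boundary of their domains.

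Let $\kappa_A$ and $\kappa_B$ be cutoff functions on $A$ and $B$, with values in $[0,1]$, equal to $1$ on $A'$ and $B'$. At each level, the maps
$$
(s,t)\mapsto\bigl(s+\kappa_B(t)(U(s,z)-s),\,t\bigr),\qquad
(s,t)\mapsto\bigl(s,\,t+\kappa_A(s)(G(t,z)-t)\bigr)
$$
have nonnegative Jacobian, and they are the identity near the boundary of the box. Replace $\sigma$ by the first map followed by the second. On $A'\x B'$, over the interval of $\tau_k$, this composite is $(U,G)$.
\end{proof}

\section{Cancellation through the handles}\label{cancel}

\subsection{The local move}

Informally, we move the two feet of a handle onto a tile and its mirror. The two disks are then covered by the feet, and the tube between them is mapped to their common boundary curve.

\begin{lemma}\label{move}
Let $S\x I$ be a handle. Suppose that $\intr S$ contains a one-holed torus $T$ and disks $D,D^*$, pairwise disjoint, with the following properties.
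\begin{enumerate}
\item The section $\sigma$ is constant on each $T\x\{z\}$.
\item There is an orientation reversing diffeomorphism $r\colon D\to D^*$ such that $\sigma(r(p),z)=\sigma(p,z)$.
\item For $z$ near $\bd I$, $\sigma$ is constant on $D\x\{z\}$.
\item The Jacobian is nonnegative outside $D\x I$.
\end{enumerate}
Then $\sigma$ can be changed in the interior of $S\x I$ so that its Jacobian is nonnegative throughout $S\x I$.
\end{lemma}

\begin{proof}
Remove from $S$ a nonseparating annulus $N=S^1\x[0,1]\subset\intr T$, and cap off the two new boundary circles by unit disks $E_0,E_1$. The result is a disk $\Delta$. Using (1), extend $\sigma$ over the $E_i$ by the constant value that it has on $T$. Extend the polar coordinates $(\rho,\vartheta)$ of $E_0$ and $E_1$ to disjoint collars $1\le\rho\le3$ in $T$. We may assume that the segments of $N$ join $e^{i\vartheta}\in\bd E_0$ to $e^{-i\vartheta}\in\bd E_1$.

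Since $r$ reverses orientation, there is a diffeomorphism $\psi$ of $\Delta$, isotopic to the identity relative to a neighborhood of $\bd\Delta$, such that
$$
\psi(E_0)=D,\qquad \psi|_{E_1}(\bar\zeta)=r\bigl(\psi|_{E_0}(\zeta)\bigr)\quad(|\zeta|\le1).
$$
Choose compact intervals $I_2\subset\intr I_1\subset I_1\subset\intr I$ such that $\sigma$ is constant on $D\x\{z\}$ for $z\notin I_2$. Let $\psi_z$ be a smooth family of diffeomorphisms of $\Delta$, equal to $\psi$ for $z\in I_1$ and to the identity near the boundary of $\Delta\x I$. Let $\mu\colon I\to[0,1]$ be smooth, equal to $1$ on $I_2$ and to $0$ outside $I_1$.

For $i=0,1$, let $f_i$ be smooth and nondecreasing on $[1,3]$, with $f_i=i$ on $[1,2]$ and $f_i(\rho)=\rho$ near $3$. Define a map $\pi_z$ from $S\smallsetminus\intr N$ to $\Delta$. It is the identity outside the two collars, and on each of them it is
$$
\rho e^{i\vartheta}\longmapsto\bigl((1-\mu(z))f_0(\rho)+\mu(z)f_1(\rho)\bigr)e^{i\vartheta}.
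$$
This map is smooth and has nonnegative Jacobian. On $S\smallsetminus\intr N$, set
$$
\sigma'(\cdot,z)=\sigma(\cdot,z)\circ\psi_z\circ\pi_z .
$$
If $z\notin I_2$, the Jacobian of $\sigma(\cdot,z)$ is nonnegative on all of $\Delta$. If $z\in I_2$, the image of $\psi_z\circ\pi_z$ misses $\intr D$. In both cases $\sigma'$ has nonnegative Jacobian.

Let $\sigma_0(\vartheta,z)$ and $\sigma_1(\vartheta,z)$ be the values of $\sigma'$ at the two ends of the segment $\{\vartheta\}\x[0,1]$ of $N$. If $z\in I_2$, they are equal, by (2) and the choice of $\psi$. If $z\in I_1\smallsetminus I_2$, they are independent of $\vartheta$, since $\sigma$ is constant on $D$ and $D^*$. If $z\notin I_1$, they are independent of $\vartheta$, since $\mu(z)=0$. Extend $\sigma'$ over $N$ by
$$
\sigma'(\vartheta,x,z)=(1-\theta(x))\,\sigma_0(\vartheta,z)+\theta(x)\,\sigma_1(\vartheta,z).
$$
At each level this is independent of $x$ or of $\vartheta$, so its Jacobian is zero. The extension is smooth, because $\sigma'$ is independent of $\rho$ for $1\le\rho\le2$. Finally, $\sigma'=\sigma$ near $\bd S\x I$, and by (1) the same holds for $z$ near $\bd I$.
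\end{proof}

\subsection{The proof of Theorem~\ref{main}}

We now have pairwise disjoint flow boxes $H$, $\tau_k$ and $\tau_k^*$, which we call the \emph{marked} boxes. The section is constant on the plaques of $H$, and its Jacobian is nonnegative outside the tiles $\tau_k=Q\x I_k$.

We may assume that the intervals $I_k$ are short enough for Lemma~\ref{compress}. Choose $\iota_k^0,\iota_k^1\in\Gamma$, defined on $I_k$ and with values in the interior of the interval of $H$, so that all the intervals $\iota_k^\epsilon(I_k)$ are pairwise disjoint.

\begin{lemma}\label{connect}
Fix $k$, $\epsilon\in\{0,1\}$ and $z_0\in\intr I_k$. There are an interval $I'$ about $z_0$ and a handle $S\x I'$ with the following property. Its plaque at level $z$ contains, in its interior, the plaques of $\tau_k$ and $\tau_k^*$ at level $z$ and the plaque of $H$ at level $\iota_k^\epsilon(z)$, and it meets the marked boxes nowhere else.
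\end{lemma}

\begin{proof}
For $z=z_0$, the three plaques lie in one leaf $L$. Choose paths in $L$, from the plaque of $H$ to the other two plaques, whose holonomy germs identify the transverse coordinates as required.

The plaques of the marked boxes in $L$ form a locally finite family of disjoint compact surfaces, each with connected boundary and trivial holonomy. So a passage of a path through one of them can be replaced by a detour around its boundary, without changing the holonomy. Thus we can assume that the two paths meet the marked boxes only at their endpoints, and that they are in general position.

Consider the last double point along the first path. Reroute the other strand at this point so that it follows the remainder of the first path, encircles the terminal plaque, and comes back. The terminal plaque is a disk, so the holonomy is unchanged, and there is one double point fewer. Repeat this until the first path has no double points, and then treat the second path in the same way. The paths are now disjoint embedded arcs.

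A thin regular neighborhood $S$ of the three plaques and the two arcs is a one-holed torus with trivial holonomy. A sufficiently thin flow box about $S$ is as required.
\end{proof}

Fix $k$, and let $b$ be the second side of $\tau_k$. By compactness, the support of $b$ is covered by the interiors of compact intervals $I^1,\dots,I^n\subset\intr I_k$ such that
\begin{enumerate}
\item[(i)] $I^m\cap I^{m'}=\emptyset$ when $|m-m'|\ge2$;
\item[(ii)] for each $m$ and each $\epsilon$, there is a handle over $I^m$ as in Lemma~\ref{connect}.
\end{enumerate}
Split $b$ by a subordinate partition of unity, subdivide $\tau_k$ accordingly, and trim the $m$th new tile to $I^m$. Make the mirror image of these changes in $\tau_k^*$. The negative Jacobian in $\tau_k$ is now supported in tiles $Q_m\x I^m$, where the $Q_m$ are disjoint squares in $\intr Q$. These tiles have mirrors $Q_m^*\x I^m$ in $\tau_k^*$.

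For each $m$, take the handle $S\x I^m$ given by (ii), with $\epsilon\equiv m\pmod 2$. By isotopy extension, we can choose its product structure to agree with those of the three marked boxes. Join $\bd S$ by disjoint arcs to the squares $Q_{m'}$ and $Q^*_{m'}$, $m'\ne m$, avoiding $Q_m$, $Q_m^*$ and the plaque of $H$. Remove thin neighborhoods of these arcs and squares from $S$. What remains is a smaller handle $H_{k,m}$.

This handle contains the tile $Q_m\x I^m$, its mirror, and the part of $H$ over $\iota_k^\epsilon(I^m)$. Carry out the construction for every $k$. Then $H_{k,m}$ meets none of the other new tiles or their mirrors. By (i) and the choice of the $\iota_k^\epsilon$, it also misses the parts of $H$ assigned to the other pairs $(k',m')$.

Lemma~\ref{move} applies to $H_{k,m}$. We take $T$ to be the plaque of $H$, $D$ to be $Q_m$ with its corners rounded, and $r$ to be the reflection. The lemma makes the Jacobian nonnegative on $H_{k,m}$ and changes nothing outside. In particular, the remaining tiles, mirrors and assigned parts of $H$ are undisturbed. So we can apply it to the finitely many handles $H_{k,m}$ one after another, even though these handles may overlap.

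The final section has nonnegative Jacobian on all of $M$. By~\eqref{form}, its Godbillon--Vey pair satisfies $\omega\wedge d\omega\ge0$. This proves Theorem~\ref{main}. \qed

\subsection{The proofs of the corollaries}

By reversing the orientation of $M$ if necessary, we assume that $\gv(\FF)>0$.

\begin{proof}[Proof of Corollary~\ref{dense}]
Choose disjoint handles $T\x I_1$ and $T\x I_2$ inside a given one. Let $\beta_T$ be a closed $1$-form, compactly supported in $\intr T$, with rationally independent periods. Let $\xi\not\equiv0$ be a smooth function compactly supported in $\intr I_1$. The form $dz-\epsilon\,\xi(z)\beta_T$ is integrable. Using it on $T\x I_1$, we obtain foliations $\FF_\epsilon$ that converge to $\FF$ in the $C^\infty$ topology.

Removing $T\x I_1$ does not disconnect any leaf of $\FF$, since the plaques have connected boundary. Every leaf of $\FF_\epsilon$ meets the complement of this box. It follows that the closure of each leaf of $\FF_\epsilon$ contains the complement of the box, and hence, being saturated, is $M$. So $\FF_\epsilon$ is minimal.

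For $\epsilon\ne0$, the holonomy of $\FF_\epsilon$ contains the flow of $\xi\bd_z$ at a dense set of times. It is therefore nondiscrete, as one sees on an interval where $\xi\ne0$. The box $T\x I_2$ is still a handle, and $\gv(\FF_\epsilon)>0$ for small $\epsilon$ by continuity. Theorem~\ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stable}]
Every leaf of the sum contains a punctured leaf of $\FF$. That leaf is dense on its side of the gluing torus, and every leaf of the other side meets the torus. So the sum is minimal.

Near a closed transversal, any section can be changed to one that is constant on the meridian disks. For $\GG$, take the section given by $\alpha=d\vartheta-\beta$ and $\omega=0$. Interpolate between the two sections across a collar of the gluing torus, using a function of the collar parameter alone. The Jacobian is zero on the collar and on the side of $\GG$. So the Godbillon--Vey number of the sum is $\gv(\FF)$.

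The part of $\Sigma$ where $\beta=0$ supplies a handle. The one-holed torus carrying $\beta$ supplies a dense group of rotations of a transversal, so the holonomy is nondiscrete. Theorem~\ref{main} applies.
\end{proof}

\end{document}
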